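\documentclass[a4paper,12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\O{{\mathcal{O}}}
\def\CC{{\mathbb{C}}}
\def\Z{{\mathbb{Z}}}
\def\g{{\mathfrak{g}}}
\def\fb{{\mathfrak{b}}}
\def\fn{{\mathfrak{n}}}
\def\fm{{\mathfrak{m}}}
\def\fp{{\mathfrak{p}}}
\def\p{{\partial}}
\def\Shi{{\mathbf{c}\mathrm{Shi}}}
\def\Cat{{\mathbf{c}\mathrm{Cat}}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A basis construction of the extended Catalan, Shi and ideal-Shi
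arrangements of all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abe and Suyama expressed bases for the logarithmic derivation modules of the
extended Catalan and Shi arrangements of the type $A_2$ as products of explicit
matrices. We prove such a product formula for every root system, and extend it to
all ideal-Shi arrangements and to their analogues at the other vertices of the
fundamental alcove. The matrices come from a principal nilpotent element, and the
proof does not use the known freeness theorems. For the type $A_\ell$ we also treat
the non-free deformations with parameters in $[1-k,k+n]$. We give explicit
generators and the graded Betti numbers, which proves a conjecture of Abe, Faenzi
and Vall\`es for this type.
\end{abstract}

{\footnotesize {\it Keywords:} Hyperplane arrangement, Shi arrangement, Catalan
arrangement, Linial arrangement, Logarithmic derivations, Principal nilpotent
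element, Linear resolution}

{\footnotesize {\it 2020 MSC:} 32S22, 52C35, 17B20, 13D02}

\section{Introduction}

Let $V$ be a complex vector space of dimension $\ell$ and $\Phi\subset V^*$ a
reduced irreducible crystallographic root system. Fix positive roots $\Phi^+$, with
simple roots $\alpha_1,\dots,\alpha_\ell$ and highest root $\tilde\alpha$. We write
$W$ for the Weyl group, $h$ for the Coxeter number and $m_1\le\dots\le m_\ell$ for
the exponents. Put $S=S(V^*)$ and $S_z=S[z]$. Elements of $V$ are regarded as
derivations, and $\p_1,\dots,\p_\ell$ is the basis dual to the simple roots.

For a central arrangement $\A$ in $V\oplus\CC$ containing $\{z=0\}$, put
\[
D_0(\A)=\{\theta\in S_z\otimes V\mid \theta(\alpha_H)\in\alpha_HS_z
\text{ for all }H\in\A\},
\]
where $\alpha_H$ is a linear form defining $H$. The \textbf{logarithmic derivation
module} of $\A$ is the direct sum of $D_0(\A)$ and the line spanned over $S_z$ by
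the Euler derivation. Thus $\A$ is \textbf{free} with \textbf{exponents}
$(1,d_1,\dots,d_\ell)$ when $D_0(\A)$ has a homogeneous basis of degrees
$d_1,\dots,d_\ell$.

\begin{define}
Let $\A^{[r,s]}$ consist of $\{z=0\}$ and the hyperplanes $\{\alpha=jz\}$ with
$\alpha\in\Phi^+$, $j\in\Z$ and $r\le j\le s$. For $k\ge0$, the cones over the
\textbf{extended Shi} and \textbf{extended Catalan arrangements} are
$\Shi^k=\A^{[1-k,k]}$ and $\Cat^k=\A^{[-k,k]}$.
\end{define}

The freeness of these cones was conjectured by Edelman and Reiner \cite{ER} and
proved by Yoshinaga \cite{Y}, using Terao's work on multiarrangements \cite{T}. Abe
and Terao \cite{AT} extended it to the ideal-Shi arrangements. The first explicit
bases for all $k$ were the matrix products of Abe and Suyama \cite{AS} for the type
$A_2$. Formulas for classical types followed \cite{SY,Ka,Wa,GWW}, and quasi-invariants
were applied to the Catalan case in \cite{AEFY}. Recently Suyama \cite{Su} obtained
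bases for $\Cat^k$ and $\Shi^k$ in every type. He applies a spectral projection to
Terao's basis for each $k$, and uses the known freeness of $\Cat^k$ to justify it.
For arrangements defined by ideals, explicit bases are known when $k=0$; they were
found type by type, partly by computer \cite{EHNT}. Bases for another free family of
the type $A$ are given in \cite{LS}.

In this paper we extend the product formula of \cite{AS} to every root system and
every ideal-Shi arrangement. Let $\g$ be the simple Lie algebra with Cartan
subalgebra $V$ and roots $\Phi$. Let $\g=\bigoplus_m\g_m$ be its grading by height
and $(\ ,\ )$ a nonzero invariant form. Let $e\in\g_1$ be a sum of nonzero root
vectors of all the simple roots, and let $f\in\g_{-1}$ be the opposite member of its
$\mathfrak{sl}_2$-triple. Let $e_0\ne0$ be a root vector of $-\tilde\alpha$. We use
three further objects.
\begin{itemize}
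\item The linear map $L:\g\to\g$ is zero on the centralizer $\g^f$ and is inverse to
$\ad e:[f,\g]\to[e,\g]$ on $[e,\g]$.
\item The elements $v_j\in\g_{m_j}$ $(1\le j\le\ell)$ form a basis for $\g^e$ with
$(e_0,[v_i,[f,v_j]])=2m_im_j\delta_{i+j,\ell+1}$. They exist by Lemma \ref{form}.
\item The element $x=\sum_i\alpha_i\otimes\p_i\in S\otimes V$ is the generic point
of $V$, so $\ad x$ multiplies the root space $\g_\alpha$ by $\alpha$.
\end{itemize}
The $V$-component of an element $w$ is denoted by $w^0$.

\begin{theorem}\label{main}
For a variable $\kappa$, put
\begin{equation}\label{standard}
w_j(\kappa)=\sum_{r=0}^{m_j}\bigl(-L\circ(\ad x+\kappa)\bigr)^rv_j .
\end{equation}
For $n\in\Z_{\ge0}$, define $\ell\times\ell$ matrices by
\begin{gather*}
M_n=\bigl[\alpha_i(w_j^0(nz))\bigr],\qquad
N_n=[\delta_{i+j,\ell+1}]\,(M_n^T)|_{z\to-z},\qquad
A=[(\alpha_i,\alpha_j)],\\
T_n=\Bigl[\frac1z\bigl(e_0,\,[w_j(nz),\,w_{\ell+1-i}(-(n+1)z)]\bigr)\Bigr]^{-1}.
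\end{gather*}
Then $T_n$ is an upper triangular matrix over $S_z$ whose diagonal entries are
$1/(nh+m_1),\dots,1/(nh+m_\ell)$. Put
\[
\Theta_k=\prod_{i=0}^{k-1}(M_iT_iN_{i+1}A^{-1}),
\]
with $i$ increasing from left to right. Then $[\p_1,\dots,\p_\ell]\Theta_k$ is a
basis for $D_0(\Shi^k)$, and $[\p_1,\dots,\p_\ell]\Theta_kM_k$ is a basis for
$D_0(\Cat^k)$.

The same holds if \eqref{standard} is replaced by any frame (Definition
\ref{frame}). For the frame of Proposition \ref{invariant}, the basis for
$D_0(\Cat^k)$ is $W$-invariant.
\end{theorem}

For the type $A_2$ this recovers the theorem of \cite{AS} (Remark \ref{A2}).

To describe the ideal-Shi arrangements, consider the loop algebra
$\hat\g=\g[t,t^{-1}]$. An \textbf{affine root} is a linear form $a=\alpha+jz$ with
$\alpha\in\Phi$ and $j\in\Z$. Its root space is $\hat\g_a=t^j\g_\alpha$. The simple
affine roots are $a_0=z-\tilde\alpha$ and $a_i=\alpha_i$ $(1\le i\le\ell)$. We write
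$b\le a$ if $a-b$ is a nonnegative combination of them. Put
\[
\Lambda=e+te_0,\qquad \delta=\ad x+z\,t\frac{d}{dt},
\]
so that $\delta$ multiplies $\hat\g_a$ by $a$.

Fix $p\in\{0,\dots,\ell\}$, that is, a vertex of the fundamental alcove. Let
$\Psi_p$ be the set of affine roots that are nonnegative combinations of the $a_i$
with $i\ne p$. For example, $\Psi_0=\Phi^+$. The root spaces of $\pm\Psi_p$ and $V$
span a semisimple Lie algebra. Deleting the $a_p$-component of $\Lambda$ gives a
principal nilpotent element $\Lambda_p$ of this algebra, and $L_p$ is defined from
$\Lambda_p$ as $L$ is from $e$. For a lower ideal $I$ of $(\Psi_p,\le)$, put
\[
\Shi^k_{+I}=\Shi^k\cup\{\{a+kz=0\}\}_{a\in I},\qquad
\Shi^k_{-I}=\Shi^k\setminus\{\{a-kz=0\}\}_{a\in I}.
\]
When $p=0$ these are the \textbf{ideal-Shi arrangements} of \cite{AT}. Let
$\fn_I=\bigoplus_{a\in I}\hat\g_a$ and $U_I=V\oplus\fn_I$, and let
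$\pi_I:\hat\g\to\fn_I$ be the projection.

\begin{theorem}\label{ideal}
The kernel of $\pi_I\circ\ad\Lambda:U_I\to\fn_I$ has a basis $u_1,\dots,u_\ell$ in
which $u_j$ has a single height $d_j$. Put
\[
M^I(\kappa)=\Bigl[\alpha_i\bigl((-L_p\circ(\delta+\kappa))^{d_j}u_j\bigr)\Bigr].
\]
\begin{enumerate}
\item[(1)] For $k\ge0$, $[\p_1,\dots,\p_\ell]\,\Theta_kM^I(kz)$ is a basis for
$D_0(\Shi^k_{+I})$.
\item[(2)] For $k\ge1$, $[\p_1,\dots,\p_\ell]\,\Theta_kA\,(M^I(-kz)^T)^{-1}$ is a
basis for $D_0(\Shi^k_{-I})$.
\end{enumerate}
In particular, $\Shi^k_{\pm I}$ is free with exponents
$(1,kh\pm d_1,\dots,kh\pm d_\ell)$.
\end{theorem}

The proofs rely only on Saito's criterion and on classical results of Kostant.
Hence they also give new proofs of the freeness theorems for $\Shi^k$, $\Cat^k$ and
the ideal-Shi arrangements, including the case $k=0$ of \cite{ABCHT}.

Beyond $\Shi^k$ lie the deformations $\A^{[1-k,k+n]}$ with $n\ge1$, which are in
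general not free. The case $k=0$ is the extended Linial arrangement. For $k\ge1$ and
$n\ge0$, Abe, Faenzi and Vall\`es \cite[Conjecture 1]{AFV} conjectured the following
about $D_0(\A^{[1-k,k+n]})$.
\begin{enumerate}
\item[(i)] Raising $k$ by one shifts the graded Betti numbers by $h$.
\item[(ii)] Its dual has the same graded Betti numbers after a shift by $h(2k+n)$.
\item[(iii)] Its projective dimension is $\min(n,\ell-1)$.
\item[(iv)] For the type $A_\ell$, its resolution is linear.
\end{enumerate}
They proved this for $A_2$. Abe and Faenzi \cite{AF} proved (iii) for $n=1$ in the
simply-laced types, and computed the resolutions for $B_2$, and for $A_3$ with
$n=1$. We prove all four statements for the type $A_\ell$, and include $k=0$.

\begin{theorem}\label{typeA}
Let $\Phi$ be of the type $A_\ell$, let $k,n\ge0$ with $k+n\ge1$, and put
$\A=\A^{[1-k,k+n]}$. Then $D_0(\A)$ is generated by the derivations $\theta_c$ in
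\eqref{thetac}. Its minimal free resolution has the terms
\[
S_z(-d-i)^{b_i},\qquad b_i=\binom ni\binom{\ell+n-i}{n+1},\qquad
0\le i\le\min(n,\ell-1),
\]
where $d=kh+n\ell$. The module $\Hom_{S_z}(D_0(\A),S_z)$ has a minimal free
resolution of the same form with $d=-kh-n$.
\end{theorem}

We do not settle (i)--(iii) for the other types. Linearity already fails for $D_4$
(Remark \ref{D4}).

The idea behind Theorems \ref{main} and \ref{ideal} is to regard a derivation
$\theta$ as the initial term of a formal solution of $(\delta+\ad\Lambda)y=0$. This
operator is the connection of Frenkel and Gross \cite{FG} with an added Cartan term,
and we handle it by gauge transformations of the kind used by Drinfeld and Sokolov
\cite{DS}. The solution has no pole along an affine root hyperplane exactly when
$\theta$ is tangent to it. Each factor $M_kT_kN_{k+1}A^{-1}$ relates two consecutive
powers of $t$ in the solution. The generators in Theorem \ref{typeA} are modelled on
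the discrete integrals of Suyama and Yoshinaga \cite{SY}, which come from the
integrals of Bandlow and Musiker \cite{BM}. The induction along $\{z=0\}$ follows an
idea of \cite{Y}.

Section 2 collects the results that we quote. Section 3 contains the key Theorem
\ref{cons} and the proofs of Theorems \ref{main} and \ref{ideal}. Section 4, which
proves Theorem \ref{typeA}, is independent of section 3 except for its last remark.

\section{Preliminaries}

We write $\doteq$ for equality up to a nonzero constant.

\begin{prop}[Saito's criterion, \cite{Sa}]\label{saito}
Derivations $\theta_1,\dots,\theta_\ell\in D_0(\A)$ form a basis if and only if
$\det[\theta_j(\alpha_i)]\doteq\prod_{H\in\A,\,H\ne\{z=0\}}\alpha_H$.
\end{prop}

Put $\fb=\bigoplus_{m\ge0}\g_m$ and $\fn^-=\bigoplus_{m<0}\g_m$. Let $G$ be the
adjoint group and $G^-$ its subgroup with Lie algebra $\fn^-$. By the theory of
$\mathfrak{sl}_2$, we have $\g=[e,\g]\oplus\g^f=[f,\g]\oplus\g^e$. Moreover
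$[e,\g]=(\g^e)^\perp$, $[f,\g]=(\g^f)^\perp$, and $[e,Ly]=y$ for $y\in\g_m$ with
$m\ge1$.

\begin{prop}[Kostant, \cite{K1,K2,K3}]\label{kostant}
$(1)$ The algebra $\g^e$ is abelian and has a basis of elements of heights
$m_1,\dots,m_\ell$. Also $m_j+m_{\ell+1-j}=h$.

$(2)$ The element $e+e_0$ is regular semisimple.

$(3)$ The map $(\gamma,s)\mapsto\Ad(\gamma)(e+s)$ is an isomorphism of varieties
$G^-\times\g^f\to e+V+\fn^-$. Restriction is an isomorphism
$\CC[\g]^G\to\CC[e+\g^f]$.
\end{prop}

\begin{lemma}\label{form}
For $u\in\g^e\cap\g_m$ and $v\in\g^e\cap\g_{m'}$, put
$\langle u,v\rangle=(e_0,[u,[f,v]])/(2mm')$. This defines a nondegenerate symmetric
form on $\g^e$. It vanishes unless $m+m'=h$, and
\begin{equation}\label{formL}
(e_0,[v,Lu])=m'\langle u,v\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Since $[u,v]=0$, we have $[u,[f,v]]=[v,[f,u]]$, so the form is symmetric. The
vanishing follows from the heights, and \eqref{formL} follows from $Lu=[f,u]/(2m)$.

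As $\g^e$ is abelian, $[e_0,v]$ is orthogonal to $\g^e$ and hence lies in $[e,\g]$.
Put $\tilde v=v-L[e_0,v]$. The element $[e_0,L[e_0,v]]$ has height $m'-2h+1\le-h$,
so it is zero. Therefore $[e+e_0,\tilde v]=0$. The elements $\tilde v$ thus span the
centralizer of $e+e_0$. This is a Cartan subalgebra, so $(\ ,\ )$ is nondegenerate
on it. Finally,
\[
-(u,L[e_0,v])=-([e,Lu],L[e_0,v])=(Lu,[e_0,v])=m'\langle u,v\rangle .
\]
Adding the symmetric term gives $(\tilde u,\tilde v)=h\langle u,v\rangle$.
\end{proof}

In section 4 we use the Castelnuovo--Mumford regularity of finitely generated graded
modules over a polynomial ring with irrelevant ideal $\fm$. Recall that $\reg M\le d$
means $H^i_\fm(M)_j=0$ for $i+j>d$. For (1)--(3) below see \cite[Chapter 4]{Ei}. The
ideals in (4) are polymatroidal, so (4) follows from \cite[Section 5]{CH}.

\begin{prop}\label{regularity}
$(1)$ If $0\to M'\to M\to M''\to0$ is exact, then
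$\reg M''\le\max(\reg M,\reg M'-1)$ and $\reg M'\le\max(\reg M,\reg M''+1)$.

$(2)$ If $\reg M\le d$ and $M_j=0$ for $j<d$, then the $i$-th term of the minimal
free resolution of $M$ is generated in degree $d+i$.

$(3)$ The regularity of $M$ is the same over any subring generated by linear forms
over which $M$ is finite.

$(4)$ A nonzero ideal generated by all monomials of degree $r$ whose exponents do
not exceed a given bound has regularity $r$.
\end{prop}

\section{Construction of bases}

Grade $\hat\g$ by giving $t^j\g_m$ the height $jh+m$. Then $\Lambda$ has height $1$,
and the part of height $kh$ is $t^kV$. The hyperplanes of $\Shi^k$ other than
$\{z=0\}$ are defined by the affine roots $a$ with $0<\hgt a<kh$. Put
$\nabla=\delta+\ad\Lambda$.

\begin{define}\label{frame}
Let $I$ and $u_j$ be as in Theorem \ref{ideal}. An \textbf{$I$-frame} is a family
$w_1,\dots,w_\ell\in S_z[\kappa]\otimes U_I$ with the following properties.
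\begin{enumerate}
\item[(a)] The difference $w_j-u_j$ involves only heights less than $d_j$, and its
component of height $m$ is homogeneous of degree $d_j-m$.
\item[(b)] $\pi_I(\nabla+\kappa)w_j=0$.
\end{enumerate}
A \textbf{frame} is a $\Phi^+$-frame with $u_j=v_j$ and with coefficients in
$S[\kappa]$.
\end{define}

For a frame, condition (b) reads
\begin{equation}\label{frameeq}
(\ad(x+e)+\kappa)\,w_j(\kappa)=\kappa\,w_j^0(\kappa).
\end{equation}
The family \eqref{standard} is a frame by Lemma \ref{det} below. Fix any frame, and
define $M_n,N_n,T_n$ and $\Theta_k$ from it.

Let $\mathbb{F}$ be the quotient field of $S_z$. Over $\mathbb{F}$, the operator
$\delta$ is invertible in every positive height. So each
$\theta\in\mathbb{F}\otimes V$ extends uniquely to a formal series
$y(\theta)=\sum_{m\ge0}y_m$, with $y_m$ of height $m$, such that $y_0=\theta$ and
$\nabla y(\theta)=0$. Explicitly, $y_m=-\delta^{-1}[\Lambda,y_{m-1}]$. Define a
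matrix $P_k$ over $\mathbb{F}$, in the basis $\p_1,\dots,\p_\ell$, by
$y_{kh}=t^kP_k\theta$. For an affine root $a$, let $\O_a$ be the localization of
$S_z$ at the prime $(a)$.

\begin{theorem}\label{cons}
$(1)$ We have $P_k^{-1}=(-1)^kk!\,\Theta_k$ and
$\det\Theta_k\doteq\prod_{0<\hgt a<kh}a$.

$(2)$ Let $0<\hgt a<kh$ and $\theta\in\O_a\otimes V$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\theta(a)\in a\O_a$.
\item[(ii)] The $\hat\g_a$-component of $y(\theta)$ has its coefficient in $\O_a$.
\item[(iii)] $P_k\theta\in\O_a\otimes V$.
\end{enumerate}
\end{theorem}

The proof needs four lemmas.

\begin{lemma}\label{det}
The kernel in Theorem \ref{ideal} has dimension $\ell$. The projections to $U_I$ of
the elements $\sum_{r=0}^{d_j}(-L_p\circ(\delta+\kappa))^ru_j$ form an $I$-frame.
Every $I$-frame satisfies
\[
\det[\alpha_i(w_j^0)]\doteq\prod_{a\in I}(a+\kappa).
\]
\end{lemma}

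\begin{proof}
Since $I$ is a lower ideal of $\Psi_p$, the element $\pi_I[\Lambda,y]$ equals
$\pi_I[\Lambda_p,y]$ and depends only on the projection of $y$ to $U_I$, whenever
$y$ has nonnegative heights. For $y\in\fn_I$ we have $y=[\Lambda_p,L_py]$. Hence
$\pi_I\circ\ad\Lambda:U_I\to\fn_I$ is onto, and its kernel is a graded subspace of
dimension $\ell$. Applying $\delta+\kappa+\ad\Lambda_p$ to the displayed sum leaves
only $[\Lambda_p,u_j]$ and a term in $V$. Both are killed by $\pi_I$, so we obtain an
$I$-frame.

Now take any $I$-frame, and consider the map
\[
S_z[\kappa]\otimes U_I\longrightarrow S_z[\kappa]\otimes(V\oplus\fn_I),\qquad
w\mapsto(w^0,\pi_I(\nabla+\kappa)w).
\]
It is triangular with respect to height, with determinant
$\prod_{a\in I}(a+\kappa)$. Let $U'\subset U_I$ be a graded complement of the
kernel. The $w_j$ together with a basis for $U'$ form a basis for the source, and
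$w_j$ maps to $(w_j^0,0)$. The map $\pi_I(\nabla+\kappa)$ from $U'$ to $\fn_I$ is
block triangular, and its diagonal blocks are the constant isomorphisms induced by
$\ad\Lambda$. So the determinant is also $\doteq\det[\alpha_i(w_j^0)]$.
\end{proof}

\begin{lemma}\label{T}
The matrix whose inverse defines $T_n$ has entries in $S_z$. It is upper triangular
with diagonal entries $nh+m_1,\dots,nh+m_\ell$.
\end{lemma}

\begin{proof}
Put $\beta_{ij}=(e_0,[w_j(\mu),w_i(\lambda)])\in S[\lambda,\mu]$. It is homogeneous
of degree $m_i+m_j-h+1$, and is zero if this number is negative. By
\eqref{frameeq}, the elements $w_j(0)$ centralize $x+e$. Over $\mathbb{F}$, this
element is conjugate to the regular semisimple element $x$, so its centralizer is
abelian. Hence $\beta_{ij}$ vanishes at $\lambda=\mu=0$. It follows that
$\beta_{ij}=0$ when $m_i+m_j<h$, and that $\beta_{ij}$ becomes divisible by $z$ when
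$\mu=nz$ and $\lambda=-(n+1)z$.

Suppose that $m_i+m_j=h$. Then $\beta_{ij}$ is a linear form in $\lambda$ and $\mu$
alone, and only the two highest components of $w_i$ and $w_j$ contribute to it. The
component of $w_j(\kappa)$ of height $m_j-1$ is $-L(\ad x+\kappa)v_j$ modulo $\g^e$.
Since $\g^e$ is abelian, \eqref{formL} gives
\[
\beta_{ij}=\mu\,(e_0,[v_i,Lv_j])-\lambda\,(e_0,[v_j,Lv_i])
=\langle v_i,v_j\rangle(m_i\mu-m_j\lambda).
\]
After the substitution this is $\delta_{i+j,\ell+1}(nh+m_j)z$. Replacing $i$ by
$\ell+1-i$ finishes the proof.
\end{proof}

\begin{lemma}\label{step}
$P_k=-(k+1)M_kT_kN_{k+1}A^{-1}P_{k+1}$ for $k\ge0$.
\end{lemma}

\begin{proof}
Write $y(\theta)=\sum_{j\ge0}t^jY_j$ with $Y_j\in\mathbb{F}\otimes\g$, and put
$Y_{-1}=0$. Then $Y_j^0=P_j\theta$ and
\begin{equation}\label{rec}
(\ad(x+e)+jz)Y_j=-[e_0,Y_{j-1}].
\end{equation}
The right side has no component of positive height in $\g$. So the $\fb$-component
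$Y_k^+$ of $Y_k$ satisfies the same equations in positive heights as the $w_j(kz)$.
A solution of these equations is determined by its $V$-component, and $M_k$ is
invertible by Lemma \ref{det}. Hence
\[
Y_k^+=\sum_j\xi_jw_j(kz),\qquad \xi=M_k^{-1}P_k\theta .
\]
Pair \eqref{rec} for $j=k+1$ with $w=w_{\ell+1-i}(-(k+1)z)$. By \eqref{frameeq} and
the invariance of the form, the left side gives
\[
(k+1)z\,(w^0,P_{k+1}\theta)=(k+1)z\,(N_{k+1}A^{-1}P_{k+1}\theta)_i .
\]
Since $[\fn^-,\g]$ has no component of height $h-1$, the right side gives
\[
-(e_0,[Y_k,w])=-(e_0,[Y_k^+,w])=-z\,(T_k^{-1}\xi)_i .
\]
Comparing the two expressions proves the lemma.
\end{proof}

\begin{lemma}\label{gauge}
Let $a$ be an affine root of positive height and $0\ne X_a\in\hat\g_a$. There are
$c\in\O_a$, an $\O_a$-linear map $\theta\mapsto y'(\theta)$, and a series $\eta$
such that
\[
y(\theta)=y'(\theta)+\frac{c\,\theta(a)}{a}\,\eta\qquad(\theta\in\O_a\otimes V).
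\]
Here $y'(\theta)$ and $\eta$ have coefficients in $\O_a$, and $\eta-X_a$ involves
only weights strictly greater than $a$. (The weight of $t^jV$ is $jz$.)
\end{lemma}

\begin{proof}
We work with series in nonnegative heights over $\O_a$. Let $U$ have positive
heights and let $\xi$ have height $m\ge1$. Since $\delta$ is a derivation,
\[
\exp(\ad\xi)\,(\delta+\ad U)\exp(-\ad\xi)=\delta+\ad U',
\]
where $U'\equiv U-\delta\xi$ modulo heights greater than $m$. In positive heights
the eigenvalues of $\delta$ are units of $\O_a$, except on $\hat\g_a$. We can
therefore remove all other components of $\Lambda$, successively for $m=1,2,\dots$.
The product $\Gamma$ of these exponentials converges in each height, and
$\Gamma\nabla\Gamma^{-1}=\delta+c\ad X_a$ for some $c\in\O_a$. The series killed by
this operator with initial term $\theta$ is $\theta+(c\,\theta(a)/a)X_a$. Take
$y'(\theta)=\Gamma^{-1}\theta$ and $\eta=\Gamma^{-1}X_a$.
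\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}]
Since $P_0$ is the identity, Lemma \ref{step} gives the formula for $P_k^{-1}$. By
Lemmas \ref{det} and \ref{T},
\[
\det(M_iT_iN_{i+1}A^{-1})\doteq\prod_{\alpha\in\Phi^+}(\alpha+iz)(\alpha-(i+1)z).
\]
This proves (1). In particular, $\det P_k$ has a pole along $a=0$ in the situation
of (2). So in Lemma \ref{gauge}, neither $c$ nor the component of $\eta$ of height
$kh$ is divisible by $a$. Each of (i)--(iii) is then equivalent to
$\theta(a)/a\in\O_a$.
\end{proof}

We next choose a frame adapted to $W$.

\begin{prop}\label{invariant}
Write $x+e=\Ad(\gamma)(e+s)$ as in Proposition \ref{kostant} $(3)$, and put
\[
\tilde w_j(\kappa)=\sum_{r\ge0}\bigl(-L\circ(\ad s+\kappa)\bigr)^rv_j,\qquad
\hat w_j=\Ad(\gamma)\tilde w_j .
\]
The $\fb$-components $w_j$ of the $\hat w_j$ form a frame. For this frame, the
derivations $[\p_1,\dots,\p_\ell]\Theta_kM_k$ are $W$-invariant.
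\end{prop}

\begin{proof}
Every $P\in\CC[\g]^G$ satisfies $P(y)=P(y^0)$ for $y\in\fb$. Thus $P(e+s)=P(x)$, and
$s$ has coefficients in $S^W$. The sum defining $\tilde w_j$ is finite, because
$L\circ(\ad s+\kappa)$ lowers heights, and it has coefficients in $S^W[\kappa]$. By
the uniqueness of $(\gamma,s)$, the components of $\log\gamma$ and $s$ in $\g_{-m}$
are homogeneous of degrees $m$ and $m+1$. This gives condition (a). Next,
\[
r_j:=(\ad(e+s)+\kappa)\tilde w_j=(1-\ad e\circ L)(\ad s+\kappa)\tilde w_j
\]
takes values in $\g^f\subset\fn^-$. Hence $(\ad(x+e)+\kappa)\hat w_j$ takes values in
$\fn^-$, which gives (b).

We have
\[
\Theta_kM_k=M_0\prod_{i=0}^{k-1}T_i\,(N_{i+1}A^{-1}M_{i+1}).
\]
We check the three kinds of factors. First, $\Ad(\gamma)e_0=e_0$, so
\[
(e_0,[w_j(\mu),w_i(\lambda)])=(e_0,[\hat w_j(\mu),\hat w_i(\lambda)])
=(e_0,[\tilde w_j(\mu),\tilde w_i(\lambda)]).
\]
Thus $T_i$ has entries in $S^W[z]$. Second, \eqref{frameeq} gives
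\begin{equation}\label{gram}
\kappa\,(w_i^0(-\kappa),w_j^0(\kappa))
=\bigl(w_i(-\kappa),(\ad(x+e)+\kappa)\hat w_j(\kappa)\bigr)
=(\tilde w_i(-\kappa),r_j(\kappa)).
\end{equation}
In the last step $w_i$ may be replaced by $\hat w_i$, because $\fn^-$ is isotropic.
Thus $N_iA^{-1}M_i$ has entries in $S^W[z]$.

Third, put $\kappa=0$ in \eqref{gram}. As $\tilde w_i-v_i$ takes values in $[f,\g]$,
we obtain $(v_i,r_j(0))=0$ for all $i$, so $r_j(0)=0$. Hence $\hat w_j(0)$
centralizes $x+e$. This centralizer lies in $\fb$, so $\hat w_j(0)=w_j(0)$. For
$P\in\CC[\g]^G$ it follows that
\[
P(x+\varepsilon w_j^0(0))=P(x+e+\varepsilon w_j(0))
=P(e+s+\varepsilon\tilde w_j(0))\in S^W[\varepsilon].
\]
By Chevalley's restriction theorem, the derivation $w_j^0(0)$ maps $S^W$ to itself.
Since $S$ is algebraic over $S^W$, this derivation is $W$-invariant. These
derivations are the columns of $M_0$.
\end{proof}

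\begin{proof}[Proof of Theorems \ref{main} and \ref{ideal}]
The assertion on $T_n$ is Lemma \ref{T}, so $\Theta_k$ has entries in $S_z$. If
$\theta$ is a column of $\Theta_k$, then $P_k\theta$ is constant. By Theorem
\ref{cons} and Proposition \ref{saito}, these columns form a basis for
$D_0(\Shi^k)$.

Let $w_1,\dots,w_\ell$ be any $I$-frame, and put $\theta_j=P_k^{-1}w_j^0(kz)$. Then
$\theta_j\in D_0(\Shi^k)$. Since $\nabla(t^kw)=t^k(\nabla+kz)w$ and $I$ is a lower
ideal, induction on the height shows that $y(\theta_j)$ and $t^kw_j(kz)$ have the
same component at each root $a+kz$ with $a\in I$. These components are polynomial.
Theorem \ref{cons} (2), applied with $k+1$, shows that $\theta_j$ is tangent to
$\{a+kz=0\}$. By Lemma \ref{det} and Proposition \ref{saito}, the $\theta_j$ form a
basis for $D_0(\Shi^k_{+I})$. This proves Theorem \ref{ideal} (1). Taking $I=\Phi^+$
and using Proposition \ref{invariant} completes the proof of Theorem \ref{main}.

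It remains to prove Theorem \ref{ideal} (2). Take the $I$-frame of Lemma \ref{det},
and put $X=M^I(-kz)^TA^{-1}P_k$. Then $\det X$ is, up to a constant, the inverse of
the product of the equations of $\Shi^k_{-I}$ other than $z$. We claim that $X\theta$
is polynomial for every $\theta\in D_0(\Shi^k_{-I})$.

The derivation $\prod_{a\in I}(kz-a)\,\theta$ lies in $D_0(\Shi^k)$. So $X\theta$ can
have a pole only along some $b=kz-a$ with $a\in I$. Put $w=t^{-k}w_j(-kz)$. Then
\[
\nabla w=-kz\,t^{-k}w_j^0(-kz)+w',
\]
where $w'$ is polynomial and involves only weights $a'-kz$ with $a'>0$ and
$a'\notin I$. The operator $\nabla$ is skew for the form
$(t^iu,t^jv)=\delta_{i+j,0}(u,v)$ on $\hat\g$. Thus $(\nabla w,y(\theta))=0$, that is,
\[
kz\,(X\theta)_j=(w',y(\theta)).
\]
The right side involves only components of $y(\theta)$ of weights $kz-a'$. By Lemma
\ref{gauge}, such a component can have a pole along $b$ only if $kz-a'\ge b$. This
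would give $a'\le a$ and hence $a'\in I$. The claim follows.

At a prime of height one, $D_0(\Shi^k_{-I})$ has a local basis whose determinant is
the equation of the corresponding hyperplane, or $1$ if the prime is $(z)$ or is not
defined by a hyperplane of the arrangement. So $X$ maps this basis to a matrix over
the local ring whose determinant is a unit. Both $D_0(\Shi^k_{-I})$ and $S_z^\ell$
are the intersections of their localizations at the primes of height one. Therefore
$X$ is an isomorphism between them, and the columns of $X^{-1}$ form a basis.
\end{proof}

\begin{rem}\label{A2}
For the type $A_2$, write $e=e_1+e_2$, and normalize $(\alpha_i,\alpha_i)=2$ and
$(e_0,[e_1,e_2])=1/6$. Put $\varepsilon_i=e_i+(\alpha_i+\kappa)\p_i$. Then
\[
w_1=\varepsilon_1+\varepsilon_2,\qquad
w_2=6[e_1,e_2]+(2\alpha_1+4\alpha_2+3\kappa)\varepsilon_1
-(4\alpha_1+2\alpha_2+3\kappa)\varepsilon_2
\]
form a frame. A direct computation gives $[w_2(\mu),w_2(\lambda)]$ no component of
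height $2$, so $T_n$ is diagonal. The resulting $M_n,N_n,T_n$ and $A$ are the
matrices of \cite{AS}.
\end{rem}

\section{Deformations of the type $A_\ell$}

Let $h=\ell+1$ and $\Phi^+=\{x_i-x_j\mid1\le i<j\le h\}$, where $\sum_ix_i=0$. Fix
$k,n\ge0$ with $K:=k+n\ge1$, and put $\A=\A^{[1-k,K]}$. A derivation is written as
$\sum_i\theta_i\,\p/\p x_i$, where $(\theta_i)$ is defined modulo tuples with equal
entries.

The dual of $D_0(\A)$ is the module $\Omega$ of \textbf{logarithmic forms}. These are
the rational forms $\sum_i\omega_i\,dx_i$ with $\sum_i\omega_i=0$ that have only
simple poles, along hyperplanes $\{x_i-x_j=sz\}$ of $\A$, with polar part
proportional to $dx_i-dx_j$.

Put $y_i=t-x_i$, $R=S[t]=\CC[y_1,\dots,y_h]$ and $g=y_1\cdots y_h$. We treat the two
modules together, with the following notation.
\[
\begin{array}{c|cccc}
 & M & K' & E & \rho(G)\quad(G\in E)\\ \hline
\text{case }(D) & D_0(\A) & K & R &
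\sum_i\bigl(\int_0^{x_i}G\,dt\bigr)\,\p/\p x_i\\[2pt]
\text{case }(\Omega) & \Omega & -k & g^{-K-1}R &
\sum_i(\Res_{t=x_i}G)\,dx_i
\end{array}
\]
In both cases $d=K'h-n$ is the number in Theorem \ref{typeA}, and $\rho$ raises
degrees by one. Setting $z=0$ identifies $\overline M=M/zM$ with a module of
derivations or rational forms over $S$.

Let $c=(c_1,\dots,c_h)\in\Z_{\ge0}^h$ with $\sum_ic_i=n+1$, and put
$C_i=c_1+\dots+c_i$ and $C_0=0$. If all $c_i\le K$, choose a homogeneous polynomial
$Q_c\in S_z[t]$ with
\[
Q_c(t+z)-Q_c(t)=z\prod_{i=1}^h\ \prod_{s=C_i}^{C_{i-1}+K-1}(y_i-sz),
\]
and define
\begin{equation}\label{thetac}
\theta_c=\sum_{i=1}^hQ_c(x_i+C_iz)\frac{\p}{\p x_i}.
\end{equation}
For arbitrary $c$, define
\[
G_c=\prod_{i=1}^h\ \prod_{s=C_{i-1}+1}^{C_i+k}\frac1{y_i-sz},\qquad
\omega_c=\sum_{i=1}^h\Bigl(\sum_{s=C_{i-1}+1}^{C_i+k}\Res_{t=x_i+sz}G_c\Bigr)dx_i .
\]

\begin{lemma}\label{lift}
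We have $\theta_c\in D_0(\A)$ and $\omega_c\in\Omega$. In the respective cases, their
values at $z=0$ are $\rho(\prod_iy_i^{K'-c_i})$.
\end{lemma}

\begin{proof}
The value $Q_c(x_i+sz)$ is the same for all $s\in[C_i,C_{i-1}+K]$. So
$\theta_c(x_i-x_j)$ vanishes on $x_i-x_j=mz$ for every integer $m$ in
$[C_j-C_{i-1}-K,\ C_{j-1}+K-C_i]$. For $i<j$ this interval contains $[1-k,K]$. At
$z=0$, the polynomial $Q_c$ is an antiderivative of $\prod_iy_i^{K-c_i}$.

The function $G_c$ has degree at most $-2$ in $t$, so its residues sum to zero. The
$i$-th coefficient of $\omega_c$ is an integral of $G_c$ around the $i$-th group of
poles. It is therefore regular, also along $z=0$, unless this group meets another
one. For $i<j$, the $i$-th and $j$-th groups meet only on $x_i-x_j=mz$ with
\[
m\in[C_{j-1}+1-C_i-k,\ C_j+k-C_{i-1}-1]\subset[1-k,K].
\]
There each residue has at most a simple pole, and the sum of the $i$-th and $j$-th
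coefficients is regular. The value at $z=0$ is read off from the same integrals.
\end{proof}

\begin{lemma}\label{low}
The module $M$ has no nonzero element of degree less than $d$.
\end{lemma}

\begin{proof}
Set $z=1$. For $p\ge-1$ and $-p-1\le q\le K$, let $\B_h(p,q)$ be the affine
arrangement in which $x_i-x_j$ $(i<j)$ takes the integer values in
\[
[-p,q]\ \ \text{if }(i,j)=(1,2),\qquad [-p,K]\ \ \text{if }i=1,\ j\ge3,\qquad
[1-k,K]\ \ \text{if }i\ge2 .
\]
Then $\A$ is the cone over $\B_h(k-1,K)$. In each case we prove a bound by induction
on $h$. Both bounds are clear for $h=2$, and give the lemma for $(p,q)=(k-1,K)$.

\smallskip\noindent
\textit{Case $(D)$.} We show that a logarithmic derivation $\theta$ of $\B_h(p,q)$ of
degree less than $p+q+1+(h-2)K$ is zero. We use a second induction on $q$.

Suppose that $q=-p-1$. Expand $(\theta_2,\dots,\theta_h)$ in powers of $x_1-x_2$.
The coefficients are logarithmic for $\B_{h-1}(k-1,K)$ and have degree less than
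$(h-2)K$, so they are zero derivations. Thus we may take
$\theta_2=\dots=\theta_h=0$. Then $\theta_1$ is divisible by
$(h-2)(p+K+1)\ge(h-2)K$ distinct linear polynomials, so it is zero.

Suppose that $q\ge-p$, and restrict $\theta$ to $x_1-x_2=q$. In the restricted
arrangement, $x_2-x_j$ takes all integer values in $[1-k,K]\cup[-p-q,K-q]$. These
include all integers in $[-p-q,K]$. So the restricted arrangement contains
$\B_{h-1}(p+q,K)$, and the restriction of $\theta$ is zero. Now
$\theta/(x_1-x_2-q)$ is logarithmic for $\B_h(p,q-1)$, and hence zero.

\smallskip\noindent
\textit{Case $(\Omega)$.} Put $\beta=p+1+(h-2)k+K$. We show that a logarithmic form
$\omega$ of $\B_h(p,K)$ of degree less than $-\beta$ is zero. For $r\ge0$, let $H_r$
be the hyperplane $x_1-x_2+p+1+r=0$, which is not in the arrangement. The
restriction of $\B_h(p,K)$ to $H_r$ is contained in a translate of
$\B_{h-1}(p+k+r,K)$, whose bound is $-\beta-r$.

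Suppose that the pullbacks of $\omega$ to $H_0,\dots,H_{r-1}$ vanish, and let
$\omega'$ be $\omega$ divided by their equations. It has degree less than
$-\beta-r$, and is logarithmic for $\B_h(p,K)\cup\{H_0,\dots,H_{r-1}\}$. At most two
hyperplanes of this arrangement contain a given hyperplane of $H_r$, so the pullback
of $\omega'$ to $H_r$ is logarithmic. The components of $\omega'$ tangent to $H_r$
have no poles along hyperplanes parallel to $H_r$, so pulling back does not raise
the degree. Hence this pullback vanishes.

Thus $\omega$ pulls back to zero on every $H_r$, and it is a rational multiple of
$dx_1-dx_2$. Its poles then lie on the $p+1+K\le\beta$ hyperplanes parallel to
$H_0$. By its degree, $\omega=0$.
\end{proof}

Give a Laurent monomial $\prod_iy_i^{\mu_i}$ the \textbf{weight}
$\sum_i\max(K'-\mu_i,0)$. Put $E'=gE$. Let $J\subset E$ be spanned by the monomials
of weight at most $n+1$, and $J'\subset E'$ by those of weight at most $n$. These
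are $R$-modules. The module $J$ is generated by the monomials
$\prod_iy_i^{K'-c_i}$ of Lemma \ref{lift}, which have degree $d-1$. Likewise, either
$J'=E'$, or $J'$ is generated by the monomials $\prod_iy_i^{K'-c_i}\in E'$ with
$c_i\ge0$ and $\sum_ic_i=n$, which have degree $d$.

In case $(D)$, put $E_0=E$. In case $(\Omega)$, let $E_0\subset E$ consist of the
elements whose residues sum to zero. In the latter case $E=E_0\oplus Sy_1^{-1}$ and
$y_1^{-1}\in J$. Define the $S$-module
\[
F=\rho(J\cap E_0).
\]

\begin{prop}\label{linear}
We have $\reg F\le d$ and $F\subset\overline M$. The minimal free resolution of $F$
over $S$ has the terms $S(-d-i)^{b_i}$.
\end{prop}

\begin{proof}
\textit{Step 1: $\ker\rho=\p_tE'$.} The inclusion $\supset$ is clear. In case $(D)$,
an element of the kernel has an antiderivative vanishing at all $x_i$, which is
divisible by $g$. In case $(\Omega)$, an element of the kernel has a rational
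antiderivative with poles of order at most $K$. Choose it with zero constant term at
$t=\infty$. Its expansion there has coefficients in $S$, so it lies in $g^{-K}R$.

Division by leading terms in $t$ now shows that $\rho(E_0)=E_0/\p_tE'$ is a free
$S$-module. A basis is given by $t^j$ in case $(D)$ and by $t^jg^{-K-1}$ in case
$(\Omega)$, where $0\le j<\ell$. (In case $(\Omega)$ the one leading term that is not
a derivative, $t^{-1}$, does not occur in $E_0$.) The images of these elements have
degrees at most $d$, so $\reg\rho(E_0)\le d$.

\smallskip\noindent
\textit{Step 2: $\p_t:E'/J'\to E/J$ is injective.} The map is defined because $\p_t$
raises weights by at most one. Let $P\in E'\setminus J'$, and let $\nu\ge n+1$ be the
largest weight of a monomial of $P$. Among the monomials $y^\mu$ of $P$ of weight
$\nu$ and all indices $i$, choose a pair with $\mu_i$ minimal. Then $\mu_i<K'$, and
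$\mu_i\ne0$ in both cases. The monomial $y^\mu/y_i$ has weight $\nu+1$. Any other
monomial of $P$ contributing to it in $\p_tP$ would have weight $\nu$ and $i$-th
exponent $\mu_i-1$, which is impossible. Hence $\p_tP\notin J$.

\smallskip\noindent
\textit{Step 3: regularity.} By Steps 1 and 2, there is an exact sequence of graded
$S$-modules
\[
0\longrightarrow E'/J'\stackrel{\p_t}{\longrightarrow}(E/J)(-1)\longrightarrow
\rho(E_0)/F\longrightarrow0 .
\]
The first two modules are killed by a power of $g$, so they are finite over $S$. Up
to multiplication by a power of $g$, both $J$ and $J'$ are ideals of the kind in
Proposition \ref{regularity} (4). By parts (3) and (4) of that proposition, the
first two modules have regularity at most $d-1$. By part (1), so does the third, and
then $\reg F\le d$.

Since $F$ is zero in degrees less than $d$, its resolution is linear. In particular
$F$ is generated by the elements $\rho(\prod_iy_i^{K'-c_i})$. Lemma \ref{lift} gives
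$F\subset\overline M$.

\smallskip\noindent
\textit{Step 4: Betti numbers.} We have $F\cong(J\cap E_0)/\p_tJ'$. So the Hilbert
series in $q$ satisfy $\Hilb F=q\Hilb J-\Hilb J'$. In case $(\Omega)$, the
contributions of $Sy_1^{-1}\subset J$ and of $S=\ker\p_t\subset J'$ cancel in this
formula.

To evaluate it, we count all Laurent monomials of weights at most $n+1$ and $n$.
This changes $J$ and $J'$ only in case $(D)$ with $k=0$. There it adds the monomials
with one exponent $-1$, respectively $0$, and all other exponents at least $K$. The
two additions cancel. For one variable, with $s$ marking the weight, the generating
function is
\[
q^{K'}\Bigl(\frac1{1-q}+\frac{s/q}{1-s/q}\Bigr)=q^{K'}\varphi,\qquad
\varphi=\frac{1-s}{(1-q)(1-s/q)} .
\]
Writing $[s^r]$ for the coefficient of $s^r$, and putting $s=q\sigma$, we obtain
\[
\Hilb F=q^{K'h}\,[s^{n+1}]\,\frac{(q-s)\varphi^h}{1-s}
=\frac{q^d}{(1-q)^{h}}\,[\sigma^{n+1}]\Bigl(\frac{1-q\sigma}{1-\sigma}\Bigr)^\ell .
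\]
The last factor equals $\sum_{i=0}^{n+1}(-q)^i\binom\ell i\binom{\ell+n-i}{\ell-1}$,
and $\binom\ell i\binom{\ell+n-i}{\ell-1}=b_i+b_{i-1}$ for these $i$. Hence
$\Hilb F=q^d(1-q)^{-\ell}\sum_ib_i(-q)^i$. This determines the terms of a linear
resolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typeA}]
We prove $\overline M=F$ by induction on $h$. Let $\fp$ be a homogeneous prime of $S$
other than the irrelevant ideal $\fm$. Partition $\{1,\dots,h\}$ into blocks by
putting $i$ and $j$ together when $x_i-x_j\in\fp$. There are at least two blocks.
For a block $B$, let $J_B$, $F_B$ and $M_B$ be the objects formed from the variables
indexed by $B$.

At the prime $(\fp,z)$ of $S_z$, only hyperplanes involving two indices of the same
block impose conditions. So by induction, $\overline M_\fp$ is generated by the
modules $\overline{M_B}=F_B$ with $|B|\ge2$, extended by zero outside $B$, together
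with the derivations $\sum_{i\in B}\p/\p x_i$ in case $(D)$, or the forms
$dx_i-dx_j$ in case $(\Omega)$. We show that all of these lie in $F_\fp$.

In case $(\Omega)$, this holds because $J$ contains $J_B$ and $y_i^{-1}-y_j^{-1}$. In
case $(D)$, write $g=g_Bg'$ with $g_B=\prod_{i\in B}y_i$. The resultant of $g_B$ and
$g'$ is a unit of $S_\fp$. So there is $\varepsilon\in S_\fp[t]$ congruent to $1$
modulo $g_B^{K+1}$ and to $0$ modulo $g'^{K+1}$. Let $P\in R$ satisfy
$\p_tP\in J_B$. Then $\p_t(\varepsilon P)\in J_\fp$, since $g'^KJ_B\subset J$ and
$\p_t\varepsilon$ is divisible by $g^K\in J$. Moreover,
\[
\rho(\p_t(\varepsilon P))=\sum_{i\in B}P(x_i)\frac{\p}{\p x_i}.
\]
These elements, including the one with $P=1$, give all the required generators.

Thus $\overline M/F$ has finite length. As $\overline M$ is torsion-free,
$\overline M/F$ embeds in $H^1_\fm(F)$. The latter is zero in degrees at least $d$ by
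Proposition \ref{linear}, and $\overline M$ is zero in degrees less than $d$ by
Lemma \ref{low}. Hence $\overline M=F$.

Since $z$ is a nonzerodivisor on $M$, the graded Betti numbers of $M$ over $S_z$ are
those of $F$ over $S$. By Nakayama's lemma, the $\theta_c$ generate $D_0(\A)$ and the
$\omega_c$ generate $\Omega$.
\end{proof}

\begin{rem}\label{D4}
Let $\Phi$ be of the type $D_4$ with central node $\alpha_2$, and let $k\ge0$. We
show that the resolution of $D_0(\A^{[1-k,k+3]})$ is not linear.

Every positive root other than $\alpha_2$ takes a value in $\{1,2,3\}$ at
$\p_1+\p_3+\p_4$. Translate the basis element of degree $6(k+2)+1$ of
$D_0(\Cat^{k+2})$ by this vector, and multiply it by $\alpha_2-(k+3)z$. The result
is an element of $D_0(\A^{[1-k,k+3]})$ of degree $6k+14$.

On the other hand, the affine line $\alpha_2=\alpha_3=\alpha_4=k+3$ meets the
hyperplanes not containing it in $6k+15$ points. So every logarithmic derivation of
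degree at most $6k+14$ vanishes on this line. The product of $\p_1$ with the
equations of those hyperplanes is logarithmic and does not vanish on it. Hence the
module is not generated in a single degree.
\end{rem}

\end{document}
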